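# Staged Self-Assembly at Constant Scale from Space-Bounded Descriptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known Kolmogorov-optimal constructions of general shapes in growth-only tile assembly enlarge the shape by a factor that grows with the running time of its program. We show that in the staged model a constant factor suffices, at a price governed by workspace. There are one tile set and one scale factor with which every $n$-cell polyomino, printed by a program $p$ in workspace $m$, is uniquely assembled at temperature 1 using $b$ bins and $O(|p|/b^2+m\log\log n)$ stages. In particular, every shape with a description of polylogarithmic length and workspace has a system of polylogarithmic size. We also prove that the first term is optimal, that a cost polynomial in $m$ is necessary, and that no such result holds without scaling.

## 1 Introduction

In *tile self-assembly*, introduced by Winfree [18], unit squares with glues on their sides attach to one another and form a larger structure. A central question is how small a system can be if it must build a given shape. A system is a description of the shape $S$ it builds, so its size is $\Omega(K(S))$, where $K$ is Kolmogorov complexity.

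**Staged tile assembly.** In the *staged model* of Demaine et al. [6], assembly takes place in separate *bins*. After each *stage*, the finished assemblies of each bin are poured into prescribed bins of the next stage. The pouring schedule carries information, so a fixed tile set can build many shapes. Tiles never detach.

**Scale in shape assembly.** Soloveichik and Winfree [16] met the Kolmogorov bound in Winfree's model. Chalk et al. [3] met it in the staged model, using $t$ tile types, $b$ bins and
$$O\left(\frac{K(S)-tb-t\log t}{b^2}+\frac{\log\log b}{\log t}\right)$$
stages. Both constructions replace each cell of $S$ by a block large enough to hold the history of a computation that prints $S$. The scale factor is therefore at least the number of cells, and can be far larger. Soloveichik and Winfree asked for a complexity theory of shapes in which scale is the resource being measured.

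At constant scale, a shape may be a winding corridor of constant width, with no room for a computation history. Moreover, every assembly that contributes to the output, including every failed guess, must fit inside that corridor.

**Our results.** We show that the staged model can compute under these constraints. Let a program $p$ print an $n$-cell polyomino $S$ in workspace $m\ge\log(n+|p|)$, with no restriction on running time. Theorem 5.1 assembles $S$ at an absolute constant scale in
$$O\left(\frac{|p|}{b^2}+m\log\log n\right)$$
stages, for every $b$ above a constant. The tile set is fixed, the temperature is 1, and the output is a single assembly. Three consequences follow.

- If $|p|=O(K(S))$ and $m\log\log n=O(K(S)/b^2)$, then $O(K(S)/b^2)$ stages suffice. This is optimal for a constant tile set. For such shapes the large scale factor of [3, 16] is unnecessary.
- If $|p|$ and $m$ are $O(\log n)$, then $O(1)$ bins and $O(\log n\log\log n)$ stages suffice, however thin or irregular the shape is.
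- Let $KS(S)$ be the least value of $|p|+m$, in analogy with [1]. The smallest system for $S$ at our scale has size between $\Omega(K(S))$ and $O(KS(S)\log\log n)$.

Theorem 5.2 shows that a cost polynomial in $m$ is unavoidable. Hence polynomial space is exactly the largest space bound under which all succinctly described shapes have polynomial-size systems at constant scale (Corollary 5.3). Theorem 6.1 shows that some scaling is needed. Table 1 summarizes the bounds.

| Program length, workspace | Scale | Upper bound | Worst-case lower bound |
|---|---|---|---|
| $O(k)$, $O(m)$ | constant | $O(k+m\log\log n)$ (Thm. 5.1) | $\Omega(k+\sqrt m/\log m)$ (Thm. 5.2) |
| $O(\log n)$, $O(\log n)$ | constant | $O(\log n\log\log n)$ (Thm. 5.1) | $\Omega(\log n)$ (Thm. 5.2) |
| $O(\log n)$, $O(\log n)$ | 1 | | $n^{\Omega(1)}$ (Thm. 6.1) |

*Table 1. The size $t\log t+tb+sb^2$ of $s$-stage systems for $n$-cell shapes, where $\log n\le k,m\le n$.*

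The main new idea is a way to move information between distant parts of an unfinished shape. A corridor of length $L$ has only $2^{O(L)}$ possible forms. An assembly with one of these forms fits wherever that form occurs, and it has room to describe a corridor of length $2L$. We build a small computer ending in each length-$L$ form that occurs in the shape. Short *messenger* assemblies let these computers direct the growth of computers for all length-$2L$ forms. After $O(\log\log n)$ doublings, a messenger can hold the address of any cell.

**Comparison with prior work.** Earlier staged constructions at constant scale follow the geometry of the shape. Those of [6] for general polyominoes use a number of stages proportional to the diameter. Those of [8] use $O(\log^2n)$ stages and a number of bins proportional to the number of corners. The bounds of [4] apply to "hefty" shapes, whose edges are long. For the staircase of Section 6, the general constructions have size at least linear in $n$, while ours has size $O(\log n\log\log n)$.

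The Kolmogorov bound has been met at small scale in models that can destroy or remove tiles. RNase gives logarithmic scale [9], and chemical reaction networks [14] or repulsive glues [11] give constant scale. Temperature programming gives constant scale with a sequence as long as the shape [17]. We use no detachment.

Several ingredients are borrowed. Test assemblies that survive only when they find no partner, and a final filling that erases differences between assemblies, come from hardness proofs for staged verification [15, 2]. Geometric labels and "crazy mixing" come from [6, 3]. We also use Savitch's recursion [13] and the representation of partial orders by curves [10].

## 2 The Staged Assembly Model

We use the model of [3], with non-flexible glues.

**Tiles and assemblies.** A *tile type* is a unit square of fixed orientation with a *glue* on each side. Each glue has a non-negative integer strength, and the *null* glue has strength 0. Adjacent tiles whose touching glues are equal form a bond of that strength. At *temperature* $\tau$, an *assembly* is a finite arrangement of tiles on $\mathbb Z^2$, taken up to translation, in which every cut has strength at least $\tau$. Two assemblies *combine* if they can be placed without overlap so that their union is an assembly.

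**Bins.** The *produced* assemblies of a bin are the closure of its input set under combination. A produced assembly is *terminal* if it combines with no produced assembly. The bin has *unique production* if every produced assembly is contained in a terminal one. This is automatic when only finitely many assemblies are produced, as in all bins of our construction.

**Staged systems.** A system has $s$ stages of $b$ bins. The inputs of the first stage are sets of single tiles, drawn from $t$ tile types. Each later bin receives all terminal assemblies of a specified set of bins of the preceding stage. The *output* is the set of terminal assemblies of the last stage.

The system *assembles* a shape $X$ if all bins have unique production, the output is nonempty, and every output assembly has shape $X$. Its *size* is $\sigma=t\log t+tb+sb^2$. At fixed temperature it can be specified in $O(\sigma)$ bits [3, Lemma 3.1]. Our lower bounds hold at every fixed temperature and allow several output assemblies.

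**Shapes and programs.** A *polyomino* is a finite edge-connected set of cells, possibly with holes. Its number of cells is $n\ge4$. Replacing each cell of $S$ by a $c\times c$ square gives $S^c$.

Fix a universal machine with a read-only two-way program tape and a write-only output tape. It simulates other machines with an additive constant in program length and a constant factor in workspace. A program *prints* $S$ if it lists the cells of a translate of $S$ in $[0,n)^2$, repetitions allowed, and halts. Workspace bounds are always at least $\log(n+|p|)$. Logarithms have base 2. A *factor* of a word is a contiguous subword.

## 3 Key Lemmas

There are two key lemmas. The first refines the information bound of [3]: a small system must begin by building something that is computable in small space. Its recursion is like the one used for verification in [15].

**Lemma 3.1.** *Suppose a system of size $\sigma$ assembles a polyomino $X$. Then $K(X)=O(\sigma)$. Moreover, for $2\le\ell\le|X|$, some connected subset of $X$ with at least $\ell$ cells is printed by a program of length $O(\sigma+\log\ell)$ in workspace $O(\sigma\ell\log(\sigma\ell))$.*

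*Proof.* Delete the bins that do not lead to the last stage. Every assembly produced in a remaining bin is contained in an output assembly.

Consider the first stage that produces an assembly of at least $\ell$ tiles. A smallest such assembly is the union of two assemblies with fewer than $\ell$ tiles, so it has fewer than $2\ell$. The program searches for one, stage by stage, using two mutually recursive tests.

- To test whether $A$ is produced in a bin, enumerate the ways to split $A$ recursively into two subassemblies. Check whether, in some splitting, every leaf is an input of the bin.
- To test whether $A$ is terminal in an earlier bin, check that it is produced there and combines with no produced assembly of fewer than $\ell$ tiles. That bin produces no larger assemblies.

The recursion has depth $O(s)$, and each call stores $O(\ell\log(\sigma\ell))$ bits. This proves the second claim. For the first, try $\ell=2,3,\ldots$ until the search fails, and print the last shape found. ∎

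The second lemma assembles an arbitrary path from a program for its turns.

**Definition 3.2 (Path word).** A *path* is a sequence of $N\ge4$ distinct cells in which consecutive cells are adjacent. The *type* of a cell is the pair consisting of its entry side and its exit side. The first cell has no entry and the last has no exit. Let $\Gamma$ be the set of the 20 types. The *word* of the path is its sequence of types $w=w_1\cdots w_N$.

The position and type of a cell determine the positions of its predecessor and successor.

**Lemma 3.3.** *There are constants $c,b_0$ and a tile set with the following property. Suppose $p$ prints the word of an $N$-cell path in workspace $m\ge\log(N+|p|)$. For every $b\ge b_0$, some $\tau=1$ system with this tile set, $b$ bins and $O(|p|/b^2+m\log\log N)$ stages assembles the path at scale $c$, with a single output assembly.*

*Proof.* The system has three steps, constructed in Section 4.

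- Step 1 builds computers for all local forms of the path of length about $\log N$, outside a short initial part. It takes $O(|p|/b^2+m\log\log N)$ stages (Lemma 4.9).
- Step 2 uses them to build a thin skeleton along the whole path. It takes $O(m\log\log N)$ stages (Lemma 4.10).
- Step 3 combines the result with a mirrored run of Steps 1 and 2, absorbs all by-products, and fills the shape. It takes $O(1)$ further stages (Lemma 4.11).

The stage bounds add up as claimed. ∎

## 4 Path Construction

Fix $w$ and $p$ as in Lemma 3.3. Sections 4.1–4.3 develop the tools, and Sections 4.4–4.6 give the three steps. All implied constants are absolute.

### 4.1 Pieces

**The target assembly.** Each cell of the path becomes a *block* of $c\times c$ *pixels*. The pixels along the middle third of its entry and exit sides are *gate pixels*. Assign strength-1 glues to pixel edges as follows.

- An edge between two non-gate pixels of one block gets a glue named by the type of the block and the position of the edge in it.
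- Where the path crosses between blocks in direction $d$, each line of pixels in that direction through the gates reads non-gate, gate, gate, non-gate. Its three edges get *gate glues*, named by $d$, the offset of the line, and the index 1, 2 or 3.

All other edges get the null glue. This defines an assembly $F$ of the desired shape, with no exposed non-null glue. Its tile types come from a finite set independent of $w$. A glue determines the position of its edge relative to the block grid, so any bond between two assemblies aligns their block grids.

Every assembly we build is a subassembly of $F$. Data are recorded only by which pixels are present. We describe these pixel sets by polygonal curves with rational vertices, and choose $c$ afterwards.

**Lanes.** Inside each block fix a rectangle, the *yard*, in the same position for all types. Give it local coordinates $[-2,5]\times[-6,6]$. For $\ell\in\{\pm1,\ldots,\pm5\}$, *lane* $\ell$ crosses the yard horizontally at height $\ell$.

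For each type, continue the ten lanes outside the yard as disjoint arcs: from the west side of the yard to the entry side, and from the east side to the exit side, when those exist. To do so, take a simple route from entry to exit that crosses the yard from west to east, and draw ten parallel copies. Let the lanes meet a side perpendicularly, at ten equally spaced points centered inside its middle third. Their left-to-right order is preserved, so equally numbered lanes join across consecutive blocks.

**Beads.** Let $\Delta=\Gamma\times\Gamma^2$ and $\Sigma=\Delta^{100}$. The coordinates $0,\ldots,99$ of $\Sigma$ are *tracks*. A *bead* is a triple $(\gamma,\ell,B)$ of a type, a lane and a nonempty set $B\subseteq\Sigma$, where $B$ must be a singleton if $2\le|\ell|\le4$. Put
$$(\gamma,\ell,B)<(\gamma',\ell',B')$$
if $\gamma=\gamma'$, $\ell<\ell'$, and either the lanes have opposite signs or $B\cap B'\ne\emptyset$. This relation is transitive, because the middle bead of three in lanes of one sign has a singleton set.

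Following [10], draw each bead as the graph of a piecewise linear function on $[0,1]$ in the yard. On $[0,\frac14]\cup[\frac34,1]$ its value is its lane. For each linear extension of the order, reserve one abscissa in $(\frac14,\frac34)$, and give the beads distinct heights there in the order of that extension. Interpolate linearly.

Comparable beads are in the same order everywhere. Distinct incomparable beads occur in both orders, so they cross. Hence:

> Two beads in one block are disjoint exactly when they are comparable under $<$. In particular, disjoint beads have the same type.

**The pieces.** The *contact points* of a yard are $(0,\ell)$, $(1,\ell)$, $(3,\pm2)$ and $(4,\pm\frac32)$. A *tip* of a curve is an endpoint at a contact point. Two tips at the same point are *opposite* if the curves arrive from opposite sides.

Table 2 lists the *positive pieces*. Links, socket links and forks are called *connectors*. They span two consecutive blocks and exist for every possible pair of consecutive types. The other pieces lie in one block and exist for every type. *Negative pieces* are defined in the same way with all lanes and heights negated, using the negative beads.

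| Piece | Curve | Tips |
|---|---|---|
| bead | as above | $(0,\ell)$, $(1,\ell)$ |
| seed | a bead together with $[-\frac12,0]\times\{\ell\}$ | $(1,\ell)$ |
| link | lane $\ell$ from $(1,\ell)$ to $(0,\ell)$ in the next block | its two ends |
| socket link | a lane-2 link, with $\{4\}\times[\frac32,2]$ added in the first block | the ends of the link; the *socket* $(4,\frac32)$ |
| fork | a socket link without $[1,3)\times\{2\}$, together with lane 3 from $(1,3)$ to $(-1,3)$ in the second block, and $\{-1\}\times[2,3]$ there | $(1,3)$, $(3,2)$ and the socket in the first block; $(0,2)$ in the second |
| hook, $\ell\ne\ell'$ | $([1,4]\times\{\ell,\ell'\})\cup(\{4\}\times[-\frac32,\max(\ell,\ell')])$ | $(1,\ell)$, $(1,\ell')$; the *plug* $(4,-\frac32)$ |
| cap | $[\frac78,1]\times\{\ell\}$ | $(1,\ell)$ |
| key | $([1,3]\times\{2\})\cup(\{2\}\times[1,2])$ | $(1,2)$, $(3,2)$ |

*Table 2. The positive pieces. All lanes are positive.*

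To turn a piece into tiles, delete its tips and take every closed pixel that meets the remaining curve. Use the tile types prescribed for its block types.

**Lemma 4.1.** *For a suitable constant $c$, the following hold.*

1. *Two pieces on a common block grid overlap exactly when their curves meet at a point other than a pair of opposite tips.*
2. *Two non-overlapping pieces bond exactly when they have opposite tips in a block to which they assign the same type.*
3. *Each piece is an assembly. It can be built in $O(1)$ stages and then kept unchanged in its own bin.*

*Proof.* Choose $c$ divisible by 3 and such that all contact points are pixel corners. Near a contact point, each piece is empty, ends there, or passes straight through, always along the same line. So curves that meet other than at opposite tips still meet after their tips are deleted, and they share a pixel. Opposite tips give adjacent, disjoint sets of pixels, whose glues match exactly when the types agree. Away from opposite tips, curves that do not meet are a positive distance apart. There are finitely many cases, so a large $c$ gives (1) and (2).

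The pixels of a piece are connected by bonds, since its curve is connected and crosses any gate perpendicularly. No non-null glue occurs on two different edges of a piece. For a connector between equal types, this holds because its two halves are disjoint when drawn in one block. Thus parts of a piece can bond only in their correct relative position. The piece can be built by adding one tile type per stage, and it does not combine with itself. ∎

We keep each piece and each tile type in its own bin throughout. The schedule is designed with knowledge of the contents of every bin. We pour in a piece or tile only if it has a partner there, so it is never left over as a terminal assembly. Until Step 3, only positive pieces are used.

### 4.2 Strands

A *strand* is a seed followed by alternating connectors and beads, joined at their tips, with one bead in each of a sequence of blocks. A fork leads from lane 3 to lane 2. The sequence of block types is the *host* of the strand and must be a factor of $w$. The last bead is the *head*. A strand is *simple* if all its connectors are links.

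Two strands *fit* if, counting backwards from their heads, corresponding beads are comparable along the whole length of the shorter strand.

*Waste* consists of a hook with a strand's head on one arm, and either a cap or a second strand's head on the other. We require two properties.

- **(W1)** The hosts are factors of $w_1\cdots w_{N-1}$. If there are two, one is a suffix of the other.
- **(W2)** Each socket link or fork is accompanied by a lane-1 link between the same two blocks.

A bin *holds* a set $X$ of strands if its terminal assemblies are the members of $X$ and some waste. The free tips of strands and waste are heads, sockets, plugs and the tips $(3,2)$ of forks. No two of these are opposite. So held sets can be kept, copied and united.

**Lemma 4.2 (Append).** *Suppose a bin holds strands whose heads are in one lane. In two stages, all of them can be extended by a specified kind of connector and a specified bead, provided the lanes match and the extended hosts are factors of $w$.*

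*Proof.* First add the connectors from the head types present to the type of the new bead. They can bond only to heads. Then add the bead, which can bond only to the free ends of those connectors. There is no overlap, since a factor of $w$ does not revisit a block. Waste has no tip opposite to a tip of an added piece. ∎

Write $X\ominus Y$ for the set of strands in $X$ that fit no strand in $Y$.

**Lemma 4.3 (Filter).** *Suppose bins hold $X$ and $Y$, with all hosts factors of $w_1\cdots w_{N-1}$. Let the heads of $X$ be in lane $\ell$, and let the strands of $Y$ be simple and in lane $\ell'\ne\ell$. Assume one of the following:*

- *the strands of $X$ are simple;*
- *$\ell'=1$, and every strand of $Y$ is at least as long as every strand of $X$.*

*Then three stages give a bin holding $X\ominus Y$.*

*Proof.* First attach a hook for lanes $\ell,\ell'$ to each head in $Y$. Next mix the result with $X$. The only possible bonds join a head of some $x\in X$ to the free arm of the hook on some $y\in Y$.

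If this placement has no overlap, the two heads are comparable. They therefore have the same type, so the preceding beads lie in a common block. Continuing backwards shows that $x$ and $y$ fit. Conversely, suppose they fit. Then one host is a suffix of the other, the beads are disjoint, and the connectors and seed extensions stay in different lanes. So the bond forms.

The unattached members of $X$ that remain terminal are thus exactly $X\ominus Y$. In the third stage, put caps on the hook arms that remain free. Each hook is now part of waste. Property (W1) was just checked, and (W2) follows from the assumption. ∎

The *type* of a letter of $\Delta$ is its first component, and the *host* of a word over $\Delta$ is its sequence of types. A *dressing* is a nondeterministic automaton with $O(1)$ states that reads such a word and emits a strand with the same host, one bead per letter. It also specifies the connectors. Its transitions may depend on the position $j$, and the lane of the $j$th bead depends only on $j$. For $\mathcal F\subseteq\Delta^\mu$, let $D(\mathcal F)$ be the set of strands emitted by accepting runs of the dressing $D$ on words of $\mathcal F$.

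For $1\le j<\mu$ and $a\in\Delta$, a *guide* $G_{j,a}$ is a set by which the strands emitted on length-$j$ prefixes can be filtered using Lemma 4.3, with the following effect. A strand emitted on a prefix $f$ survives exactly when $fa$ is also a prefix of a word of $\mathcal F$.

**Lemma 4.4 (Growth).** *Let the hosts of $\mathcal F\subseteq\Delta^\mu$ be factors of $w$. Suppose that guides for $j=1,2,\ldots$ can be obtained in turn, with $O(1)$ stages and bins for each $j$. Then $O(\mu)$ stages and $O(1)$ bins give a bin holding $D(\mathcal F)$. If $|\mathcal F|=1$, no guides are needed.*

*Proof.* Keep one bin for each state. After $j$ steps it holds the strands emitted on length-$j$ prefixes by runs ending in that state. For $j=1$ these are seeds. For each transition reading $a$, filter a copy of its source bin by $G_{j,a}$, append the prescribed connector and bead, and pour the result into the bin of its target state. At the end, unite the bins of the accepting states. For a single word, omit the filter and use only the transitions that read its next letter. ∎

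### 4.3 Workbenches

We next use sets of strands to store relations. Let $M=Cm$ for a sufficiently large constant $C$. Identify $\Sigma^M$ with the tuples $x=(x_0,\ldots,x_{99})$ of words in $\Delta^M$. Words also represent integers in base $|\Delta|$, with the least significant digit last.

Fix a set $\mathcal F\subseteq\Delta^M$ of *sites*, whose hosts are factors of $w_1\cdots w_{N-1}$. Fix a *name track* $\nu\in\{0,1\}$, and call the other tracks *free*. Put
$$U=\{x\in\Sigma^M:x_\nu\in\mathcal F\}.$$
In each of the lanes 2, 3 and 4, a tuple $x\in U$ is represented by the simple strand that has the host of $x_\nu$ and whose singleton beads spell $x$. A *workbench* consists of bins holding the following sets:

- $U$, in each of the lanes 2, 3 and 4;
- for each free track $\rho$, the set $V_\rho$ of lane-5 strands obtained from $U$ by replacing each letter with the set of all letters that agree with it off track $\rho$;
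- $U\cap R$ in lane 2, for each $R$ in a fixed finite list of regular languages over $\Sigma$;
- $\{x\in U:x_2=\alpha\}$ in lane 2, for one *advice* word $\alpha$.

The list contains equality of any two tracks and the languages used in Lemma 4.6. The advice records the $O(1)$ numerical parameters of the construction, including $N$, $|p|$ and $M$. Each of these sets has the form $D(\mathcal F)$: the dressing copies its input to track $\nu$, guesses the other tracks, and checks the required condition.

A relation $Q\subseteq(\Delta^M)^h$ is *stored* if a bin holds $\{x\in U:(x_2,\ldots,x_{h+1})\in Q\}$ in lane 2. Every site then carries the same relation.

**Lemma 4.5 (Logic).** *For subsets of $U$ held in lane 2, union, complement and existential quantification of a free track each take $O(1)$ stages and bins.*

*Proof.* Union is mixing. Two members of $U$ in different lanes fit exactly when they are the same tuple. Given $R$ in lane 2, filter the lane-3 copy of $U$ by $R$, the lane-4 copy by the result, and the lane-2 copy by that result. This gives $U\setminus R$ in lane 2.

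The set $V_\rho\ominus R$ represents the settings of the other tracks that have no extension in $R$. Therefore $U\ominus(V_\rho\ominus R)$ is $\exists x_\rho\,R$. ∎

Equality lets us move variables between free tracks and copy the name track. Hence a fixed first-order formula in stored relations can be evaluated in $O(1)$ stages and bins, if there are enough tracks. One hundred suffice for all formulas below.

Let $P=\{i:p_i=1\}$, with bits numbered from 0. A relation of arity at most four on $\Delta^M$ is *easy* if a fixed machine decides it from its arguments, the advice and an oracle for $P$, using $O(m+\log M)$ additional bits. The implied constant must not depend on $C$. We use only finitely many such machines.

**Lemma 4.6 (Computation).** *An easy relation can be stored in $O(M)$ stages and $O(1)$ bins, provided $P$ is stored or the machine makes no oracle calls.*

*Proof.* For large $C$, the machine runs on $M$ tape cells with eight tracks over $\Delta$. These hold its arguments, advice, query and work. A configuration is a state together with nine words, the last of which marks the head position.

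For fixed old state, new state and oracle answer, the one-step relation between two such 9-tuples is regular. So are the descriptions of the initial and accepting configurations. These languages go in the fixed list.

By Lemma 4.5 we can store, for each pair of states, the relation $R_0$ of reachability in at most one step. Now apply Savitch's recursion [13]:
$$R_{i+1}(u,v)\iff\exists y\,\bigl(R_i(u,y)\wedge R_i(y,v)\bigr),$$
taking a finite union over the state of $y$. Each iteration uses $O(1)$ stages and reuses the same bins. There are $2^{O(M)}$ configurations, so $O(M)$ iterations give full reachability. One more formula gives acceptance. ∎

In particular, $\{0\}$ and the successor relation can be stored. We can then keep a *counter*, a stored singleton $\{j\}$, and increment it in $O(1)$ stages. From a stored relation $Q$, the section $\{u:Q(j,u)\}$ is obtained in $O(1)$ stages.

### 4.4 Step 1: computing via local forms

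Set $z=\lceil|p|/M\rceil$ and $\lambda=\lceil\log N\rceil$. Let $L_0$ be the least positive even integer with $|\Delta|^{L_0}\ge z$, and put
$$L_k=2^kL_0,\qquad e_k=(2k+1)M.$$
Let $\kappa$ be the least index with $L_\kappa\ge2\lambda$. Then $\kappa=O(\log\log N)$, and $L_\kappa\le M$ for large $C$. If $N<e_{\kappa+1}+2\lambda$, call the path *short* and skip this step.

For $0\le k\le\kappa$, the *level-$k$ workbench* has name track $k\bmod2$. It has one site for each word $g\in\Gamma^{L_k}$ that has an occurrence in $w$ ending in $[e_k,N-1]$. Let the first such occurrence end at $e$, and cut $g$ into pairs $g_0,\ldots,g_{L_k/2-1}\in\Gamma^2$. The site is the word $f$ with
$$f_j=\bigl(w_{e-M+j},\ g_{j\bmod(L_k/2)}\bigr),\qquad 1\le j\le M.$$
It has two properties that drive the induction. Its host ends in $g$. Also, any $L_k/2$ consecutive letters, together with their position, determine $g$ and hence the whole site.

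A *level-$k$ messenger* for a free track $\rho$ is a simple lane-1 strand with two parameters. Its host is any length-$L_k$ factor of $w_{e_k}\cdots w_{N-1}$. Its *message* is any $u\in\Delta^{L_k}$, and its $j$th bead has the set $\{a\in\Sigma:a_\rho=u_j\}$.

**Lemma 4.7.** *Given the level-$k$ workbench with $P$ stored, a bin holding all level-$k$ messengers for a free track can be obtained in $O(M)$ stages and $O(1)$ bins.*

*Proof.* Let $\mathcal H$ be the set of messenger hosts, viewed as words over $\Delta$ with a fixed second component. We apply Lemma 4.4 to $\mathcal H$, with a dressing that guesses the message.

For $x\in U$, let $h_j(x)$ be the last $j$ letters of its host. Define
$$G_{j,\gamma}=\{x\in U:h_j(x)\gamma\text{ is not a prefix of a word of }\mathcal H\}.$$
The condition is an easy relation between $j$ and the name of $x$, since any letter of $w$ can be found by rerunning $p$. After this relation is stored, a counter gives each guide in $O(1)$ stages.

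Consider a partial messenger with host $h$ of length $j$. The word $h$ has an occurrence ending in $[e_k,N-1]$, so it is a suffix of the host of some site. The track being read is free, so the partial messenger fits some $x\in U$. Every $x$ that it fits has $h_j(x)=h$. It therefore survives $G_{j,\gamma}$ exactly when $h\gamma$ is a prefix, as required. ∎

**Broadcasting.** Take a stored set of words, and let $E\subseteq\Delta^{L_k}$ be its set of length-$L_k$ suffixes. Move the stored set to a free track $\rho$, and filter the messengers for $\rho$ by it. Every messenger host is a suffix of a site's host. So the survivors are exactly the messengers whose message is outside $E$, on all hosts. Call this set $G(E,\rho)$.

A strand *carries* $v$ on track $\rho$ if every letter in the set of its $j$th bead has coordinate $\rho$ equal to $v_j$. Suppose that such a strand avoids lane 1, and that its host has an occurrence ending in $[e_k+M,N-1]$. The length-$L_k$ factor ending at the same position is a messenger host. Consequently:

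> (∗) The strand fits a member of $G(E,\rho)$ exactly when some $u\notin E$ agrees with $v$ on the last $\min(|v|,L_k)$ letters.

This condition no longer involves the host, so the strand can lie far from the site that performed the computation.

Call a family of words *explicit* if its members are indexed by some of the integers up to $N$, and a fixed machine recognizes valid indices and computes any letter of any member within the resources allowed for easy relations. The sites of each level form an explicit family, indexed by $e$.

**Lemma 4.8 (Remote growth).** *Suppose the level-$k$ workbench has $P$ stored and its messengers are available. Let $\mathcal F\subseteq\Delta^\mu$ be explicit, with $\mu\le M$ and all hosts factors of $w_{e_k+M}\cdots w_N$. Assume the following.*

1. *Among the prefixes of any one length $j$ of words of $\mathcal F$, each is determined by its last $\min(j,L_k)$ letters.*
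2. *The strands emitted by $D$ avoid lane 1 and carry the word read on a fixed track $\rho$ that is free at level $k$.*
3. *These strands are simple, or $\mu\le L_k$.*

*Then $D(\mathcal F)$ can be obtained in $O(M)$ stages and $O(1)$ bins.*

*Proof.* Let $E_{j,a}$ consist of the words $u\in\Delta^{L_k}$ that agree, on the last $\min(j,L_k)$ letters, with some length-$j$ prefix $f$ for which $fa$ is also a prefix. For each $a$, the relation $u\in E_{j,a}$ is easy. Store it once. A counter and a broadcast then give $G(E_{j,a},\rho)$ in $O(1)$ stages for each successive $j$.

By (∗) and (1), a strand emitted on $f$ survives this set exactly when $fa$ is a prefix. By (2) and (3), Lemma 4.3 applies. These sets are therefore guides, and Lemma 4.4 finishes the proof. ∎

**Lemma 4.9.** *The level-$\kappa$ workbench, with $P$ stored and with its messengers, can be obtained using $b$ bins and $O(|p|/b^2+m\log\log N)$ stages.*

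*Proof.* **Building level 0.** Since $|\Delta|=|\Gamma|^3$, there are at most $|\Gamma|^{L_0}=O(z^{1/3})$ sites. Build the workbench sets for each site separately by the single-word case of Lemma 4.4. Handle $\Theta(b)$ sites at a time, and accumulate the results. For $y\ge0$ we have $y\le1+y^2$, so the number of stages is
$$O\bigl(M(1+z^{1/3}/b)\bigr)=O\bigl(M(1+z/b^2)\bigr)=O(M+|p|/b^2).$$

**Entering the program.** We use crazy mixing [6, 3] on stored relations. Let $\beta$ be the largest power of two not exceeding $\min(\varepsilon b,\sqrt{|p|})$, for a small constant $\varepsilon$. The arithmetic relations below need no oracle and are stored in $O(M)$ stages.

By repeatedly passing from $\{i\}$ to $\{2i\}$ and $\{2i+1\}$, store $\{0\},\ldots,\{\beta-1\}$ in separate bins. This takes $O(1+\log\beta)$ stages.

Now proceed in rounds $o=0,1,\ldots$, keeping $o$ in a counter. For each $j<\beta$ in parallel, mix the singletons $\{i\}$ for which $o\beta^2+j\beta+i\in P$. Using $\{o\}$ and $\{j\}$, map this set by $i\mapsto o\beta^2+j\beta+i$. Pour all the results into an accumulating bin.

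A round takes $O(1)$ stages and $O(\beta)$ bins. After $\lceil|p|/\beta^2\rceil=O(1+|p|/b^2)$ rounds, $P$ is stored. Lemma 4.7 supplies the messengers.

**Building level $k+1$.** The hosts of its sites lie after position $e_{k+1}-M=e_k+M$. Any $L_{k+1}/2=L_k$ consecutive letters at a known position determine the site. Its name track is free at level $k$. So Lemma 4.8 builds all the sets of the new workbench in $O(M)$ stages.

**Copying the program.** For $j=0,\ldots,M-1$, use a counter at level $k$ to store
$$E_j=\{y<z:jz+y\in P\}.$$
These integers have at most $L_k$ digits. Filter the lane-2 copy of $U$ at level $k+1$ by $G(E_j,2)$. By (∗), this stores at level $k+1$ the words whose last $L_k$ digits represent a member of $E_j$. Restrict to $y<z$, map $y$ to $jz+y$, and accumulate. These last operations use a counter and oracle-free relations at level $k+1$.

Each $j$ takes $O(1)$ stages, and $Mz\ge|p|$. Thus $P$ is copied in $O(M)$ stages. Lemma 4.7 again supplies the messengers.

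Each of the $\kappa$ later levels therefore costs $O(M)$ stages. Only two levels are kept at a time, so they need $O(1)$ bins. ∎

### 4.5 Step 2: assembling a skeleton via labels

Suppose first that the path is not short. Let $I_1,\ldots,I_{q+1}$ be the longest sequence of consecutive length-$\lambda$ intervals that ends at $N$ and lies in $[e_{\kappa+1},N]$. Define $\omega\in\Delta^N$ to have host $w$. Its second components spell $i$ in binary on $I_i$, and are constant before $I_1$.

A *brick* is one of the following strands. In each, the bead at position $j$ has the single letter $(\omega_j,\ldots,\omega_j)$.

- Brick 0 runs in lane 2 from position 1 to the end of $I_1$, using socket links.
- For $1\le i\le q$, brick $i$ runs along $I_i$ in lane 3, using links. It then passes through a fork and runs along $I_{i+1}$ in lane 2, using socket links.

For a short path, let $q=0$ and let brick 0 cover the whole path, with arbitrary fixed letters.

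The *skeleton* consists of all bricks in their positions, with a key on each head. The key on brick $i-1$ meets the tip $(3,2)$ of the fork of brick $i$.

These parts do not overlap. On $I_i$, bricks $i-1$ and $i$ have equal letters in different lanes. In the first block of $I_i$, the fork of brick $i-1$, if there is one, leaves lane 3 at abscissa $-1$. The seed of brick $i$ begins only at $-\frac12$.

The skeleton has a bead in every block, and a free socket in every block except the last.

**Lemma 4.10.** *After Step 1, a further $O(m\log\log N)$ stages and $O(1)$ bins give a bin whose terminal assemblies are the skeleton and some waste.*

*Proof.* Brick 0 has length at most $e_{\kappa+1}+2\lambda=O(m\log\log N)$, and we grow it directly. The other bricks form an explicit family of length $2\lambda\le L_\kappa$. Lemma 4.8 builds them all in one bin.

Mix the bricks with keys for the types of their heads. A key can bond only to a head or to the tip $(3,2)$ of a fork. It cannot attach to a fork in waste, since by (W2) its point $(2,1)$ would lie on a link.

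Suppose a key joins the head of brick $i$ to the fork of brick $j$. As in Lemma 4.3, the last $\lambda$ beads of brick $i$ must be comparable with the first $\lambda$ beads of brick $j$. Their labels are then equal, so $j=i+1$.

The produced assemblies are therefore waste, single keys, and runs of consecutive bricks joined by keys, possibly with keys at their ends. Apart from waste and the skeleton, each of these can accept another brick or key. ∎

### 4.6 Step 3: absorbing waste via a second skeleton

A bin passes on all its terminal assemblies, so the waste travels with the skeleton. It cannot in general be placed on that skeleton, because they use the same lanes. We therefore run Steps 1 and 2 again, in separate bins, with negative pieces. All the preceding arguments apply to this run. Each skeleton will absorb the waste of the other run.

**Lemma 4.11.** *From the final bins of the two runs, $O(1)$ stages produce $F$ as the only terminal assembly.*

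*Proof.* **Docking.** Mix the two bins. The only opposite tips of equal type are a plug of one sign and a socket of the other. The last key of a skeleton also has a free tip, but no fork starts in a block of type $w_N$.

A negative hook contains the point $(4,1)$. By (W2), it cannot reach a socket in positive waste without overlapping a link. The same holds with the signs reversed. So waste can attach only to a socket of the opposite skeleton. It has just one plug, so it cannot join two skeletons.

When waste attaches, its beads are comparable with the skeleton's beads in the same blocks. Going backwards from the hook, their types agree block by block. The result is thus a subassembly of $F$.

Every waste assembly can attach to the bare opposite skeleton. Indeed, by (W1) we can align it with an occurrence of its longer host that ends before position $N$. There is a socket at that position. Beads of opposite signs and equal type are disjoint, and so are lanes of opposite signs. The vertical part of the hook meets the skeleton only at the socket.

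Hence no waste is terminal. Every terminal assembly is a subassembly of $F$ that contains a skeleton.

**Filling.** We first observe that two subassemblies of $F$ containing skeletons can combine only in their correct positions. A bond forces them to share a block, because each non-null glue of $F$ joins two pixels of $F$. Both have beads in that block, so they assign it the same type. The same then holds for the preceding blocks, back to the first block of one of them. Only the first block has a type without an entry, so the two paths coincide.

Now add the non-gate tile types, one per stage, and repeat the whole list $c^2$ times. Every gate tile present arrived in a connector, together with its non-gate neighbor. So an added tile cannot attach by a gate glue. Any other glue specifies the block type and position, and places the tile correctly. All assemblies therefore remain subassemblies of $F$.

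After $h$ passes through the list, every terminal assembly contains all non-gate pixels within $h$ steps of some skeleton, where steps are taken among the non-gate pixels of one block. The non-gate pixels of a block are connected, and the skeleton meets them in every block. After $c^2$ passes they are all present.

Finally, add the gate tile types one at a time. A gate glue determines the gate tile that belongs next to it, and every missing gate pixel has its non-gate neighbor present. So every assembly is completed to $F$, which is terminal. ∎

## 5 Assembly of Shapes at Constant Scale

At scale 2, a polyomino is covered by a path around a spanning tree. This standard observation, also used in [11], reduces general shapes to Lemma 3.3.

**Theorem 5.1.** *There are constants $c^*,b_0$ and a tile set $T$ with the following property. Let $S$ be an $n$-cell polyomino printed by a program $p$ in workspace $m\ge\log(n+|p|)$. For every $b\ge b_0$, there is a $\tau=1$ staged system with tile set $T$, $b$ bins and*
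$$O\left(\frac{|p|}{b^2}+m\log\log n\right)$$
*stages whose uniquely produced output is a single assembly of shape $S^{c^*}$.*

*Proof.* Membership in $S$ can be decided in workspace $O(m)$ by rerunning $p$. Order the edges of the adjacency graph of $S$ lexicographically. Keep an edge exactly when smaller edges do not connect its endpoints. The kept edges form a spanning tree. Undirected connectivity is decidable in logarithmic space [12], so membership in this tree is decidable in workspace $O(m)$.

Each cell of $S$ becomes a 4-cycle in $S^2$. For each tree edge, delete the two facing edges of the corresponding 4-cycles, and insert the two edges that join them across. This merges the cycles into one Hamiltonian cycle of $S^2$. Each step along it is determined by nearby tree edges.

Delete one edge of the cycle. The resulting path has $N=4n$ cells, and its word is printed by a program of length $|p|+O(1)$ in workspace $O(m)$. Apply Lemma 3.3 and take $c^*=2c$. ∎

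With $O(1)$ tile types, Lemma 3.1 shows that $\Omega(K(S)/b^2)$ stages are necessary. The next theorem shows that the workspace must also appear in the bound. The *staircase* of a binary word is the path that steps east for each 0 and north for each 1.

**Theorem 5.2.** *For all integers $n,k,m$ with $\log n\le k,m\le n$, there is an $n$-cell polyomino $S$, printed by a program of length $O(k)$ in workspace $O(m)$, with the following property. At every fixed scale $c$ and fixed temperature, any system assembling $S^c$ has size*
$$\Omega\left(k+\frac{\sqrt m}{\log m}\right).$$

*Proof.* It suffices to give one shape for each term and choose the shape for the larger term.

For the first, take an incompressible word of length $k-1$, pad it with zeros to length $n-1$, and form its staircase. It is printed in workspace $O(\log n)$ by a program of length $O(k)$. Lemma 3.1 gives $\sigma=\Omega(k)$.

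For the second, we may assume $m$ is large. Put $h=\lfloor\sqrt m/\log m\rfloor$. Let $y$ be the first $h$-bit word that no program of fewer than $h$ bits prints in workspace $m$. It exists by counting. It can be found in workspace $O(m)$ by trying all words and programs, with a step counter to detect loops. Let $S$ be the staircase of the first $n-1$ bits of $yyy\cdots$. It is printed in workspace $O(m)$ by a program of length $O(\log n)$.

Suppose a system of size $\sigma\le\varepsilon h$ assembles $S^c$. Apply Lemma 3.1 with $\ell=c^2(h+1)$. The connected subset it gives meets at least $h+1$ consecutive blocks. Given its offset in the block grid, it reveals a cyclic shift of $y$. A further $O(\log h)$ bits specify the shift.

Thus $y$ is printed by a program of length $O(\varepsilon h+\log h)$ in workspace $O(h^2\log h)=O(m/\log m)$. For small $\varepsilon$ and large $m$, this contradicts the choice of $y$. ∎

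Together, the two theorems identify the space bound that constant-scale assembly can always support.

**Corollary 5.3.** *Let $f$ be an integer function with $k\le f(k)\le2^k$. Consider the families $(S_k)$ of polyominoes with at most $2^k$ cells that are printed by programs of length $k^{O(1)}$ in workspace $O(f(k))$. All these families have staged systems of size $k^{O(1)}$ at constant scale if and only if $f(k)=k^{O(1)}$.*

*Proof.* If $f$ is polynomially bounded, use Theorem 5.1 with $b=b_0$. Otherwise use Theorem 5.2 with $n=2^k$ and $m=f(k)$. ∎

## 6 Unscaled Shapes

At scale 1, a staircase leaves no room for one assembly to run beside another. Staged assembly then behaves like a context-free grammar, as it does for lines [7]. We combine this with the factor-counting bound for grammars [5].

**Theorem 6.1.** *For infinitely many $n$, there is an $n$-cell polyomino, printed by a program of length $O(\log n)$ in workspace $O(\log n)$, for which every system at scale 1 has size $\Omega\bigl((n/\log^2n)^{1/3}\bigr)$.*

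*Proof.* Concatenate all $h$-bit words in lexicographic order and take the staircase, so $n=h2^h+1$. Counters print it within the stated bounds.

Take any system assembling it, and delete the bins that do not lead to the output. Every produced assembly is a subpath of the staircase. Define its *signature* to be the types of its first and last tiles. Two produced assemblies can combine only end to end. Such a combination is never blocked by overlap, since both are monotone. So the possible combinations of an assembly, and whether it is terminal, depend only on its bin and signature.

Let $A$ and $A'$ be produced in one bin with the same signature. Follow a sequence of combinations and transfers that takes $A$ to an output. The same sequence takes $A'$ to an output. If their step words are $y$ and $y'$, the outputs have words $uyv$ and $uy'v$. These must be equal, so $y=y'$. Hence at most $sbt^2$ step words occur in the whole system.

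Each nonempty one can be written as $y_1dy_2$, where $d$ is one step and $y_1,y_2$ also occur. Fix one such splitting for each word. By descending through the splittings, every length-$h$ factor of the output word covers the middle step of one of them. Each splitting accounts for at most $h$ factors. All $2^h$ factors occur, so
$$2^h\le h\,sbt^2\le h\sigma^3.\qquad∎$$

## 7 Conclusion

A fixed set of passive tiles can build any polyomino at one fixed scale, at a cost determined by the length and workspace of a program for it. The dependence on length is optimal, and the dependence on workspace is optimal up to a polynomial.

Two quantitative gaps remain. The factor $\log\log n$ comes from the levels of Step 1, and removing it would give size $O(KS(S))$. The cost of workspace lies between roughly $\sqrt m$ and $m$. The square root arises because Lemma 3.1 stores one assembly for every stage.

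The construction also uses the model's idealizations fully. Its constants are very large, its bins contain many distinct assemblies, and every reaction must run to completion. Assemblies may interlock without a collision-free motion in the plane, and the output need not be fully connected. It is open whether comparable bounds hold when collision-free motion or full connectivity is required.
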